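\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Analyticity by the maximum principle]{Analyticity for non-linear sums of squares\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, using only calculus, of the theorem of Tartakoff and Zanghirati on the local analyticity of smooth solutions to quasilinear equations of Grushin type.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the equation
\begin{equation}\label{model}
P_uu:=\left(\partial_x^2+(x^r\partial_t)^2+(x^r\tilde h(x,t,u)\partial_t)^2\right)u=f(x,t)
\end{equation}
in an open subset of $\mathbb R^2$. It is a sum of squares in which one of the vector fields depends on the solution. The function $\tilde h$ is real analytic, and $r$ is a positive integer, as is needed for $x^r\partial_t$ to be smooth across $x=0$. All functions are real valued. As in \cite{TZ}, the solution $u$ is taken to be $C^\infty$.

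\section{Results}

\begin{theorem}[Tartakoff and Zanghirati \cite{TZ}]\label{main}
Let $u$ be a smooth solution of \eqref{model} near $p=(x_0,t_0)$. If $f$ is real analytic near $p$, then $u$ is real analytic near $p$.
\end{theorem}

Expanding the squares turns \eqref{model} into
\begin{equation}\label{general}
u_{xx}+x^{2r}\bigl(a(x,t,u,\nabla u)\,u_{tt}+b(x,t,u,\nabla u)\bigr)=f(x,t),
\end{equation}
with $a=1+\tilde h^2$ and $b=\tilde h\,(\tilde h_t+\tilde h_uu_t)\,u_t$. We use nothing beyond this form, so we shall prove the following.

\begin{theorem}\label{thm:general}
Let $r\ge0$ be an integer, and let $a,b,f$ be real analytic functions of their arguments, with $a>0$. Then every smooth solution of \eqref{general} is real analytic.
\end{theorem}

The proof in \cite{TZ} starts from subelliptic and maximal estimates in Sobolev spaces. It bounds the $t$-derivatives by iterating these estimates, with Fa\`a di Bruno expansions and a changing family of localizing functions. The $x$-derivatives and the region $x\ne0$ are left to standard theory. Related global results are due to Derridj and Tartakoff \cite{DT} and, by majorant series, to Boiti and Zanghirati \cite{BZ}. Analyticity for other non-linear perturbations of the Grushin operator is proved in \cite{KPS} by $L^p$ theory and in \cite{KRS} by the implicit function theorem.

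Here the only {\em a priori} estimate is a variant of Landau's inequality \cite{L} in the supremum norm. It follows from the second derivative test by Kruzhkov's device of doubling one variable (\cite{K}; see also \cite{AC}). It yields one recursive inequality, \eqref{recursion}, which covers all derivatives, on and off the line $x=0$. No Sobolev space, subelliptic estimate, Fa\`a di Bruno formula or elliptic regularity theorem is needed.

The other devices are known ones. Nested domains are used as in \cite{MN} and \cite{F}, and the product form of the localizing function is taken from \cite{TZ}. The last step is Cauchy's method of majorants (see \cite{B} for elliptic equations), with truncated sums as in \cite{G}.

\section{Proof: the a priori estimate}

Write $\|\cdot\|$ for the supremum norm on $\mathbb R^2$.

\begin{proposition}\label{landau}
Let $v\in C_0^2(\mathbb R^2)$ and $K\ge0$. If $|v_{tt}|\le K$ at every point where $v_{xx}v_{tt}>0$, then
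$$\|v_t\|^2\le4K\|v\|.$$
The same holds with $x$ and $t$ interchanged.
\end{proposition}

\begin{proof}
Assume $v\not\equiv0$, fix $k>K$, and put
$$\ell=2\sqrt{\|v\|/k},\qquad \phi(y)=k(\ell y-y^2/2).$$
Then $\phi$ increases from $0$ to $2\|v\|$ on $[0,\ell]$. On the slab $0\le t-\tau\le\ell$ consider
$$W(x,t,\tau)=v(x,t)-v(x,\tau)-\phi(t-\tau).$$
We have $W\le0$ on both faces of the slab, and also wherever $v(x,t)=v(x,\tau)=0$. Hence $E=\{W>0\}$ is a bounded open subset of $\mathbb R^3$, and $W=0$ on $\partial E$.

Suppose that $E$ is not empty. For small $\varepsilon>0$, the maximum of $W+\varepsilon x^2$ over $\overline E$ is attained in $E$. There the second derivatives in $t$, $\tau$ and $x$ are non-positive:
$$v_{tt}(x,t)\le-k,\qquad v_{tt}(x,\tau)\ge k,\qquad v_{xx}(x,t)-v_{xx}(x,\tau)\le-2\varepsilon.$$
Since $k>K$, the first two inequalities and the hypothesis give $v_{xx}(x,t)\ge0\ge v_{xx}(x,\tau)$. This contradicts the third.

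Thus $W\le0$. Dividing by $t-\tau$ and letting $\tau\uparrow t$ gives $v_t\le\phi'(0)=2\sqrt{k\|v\|}$. Apply this also to $-v$, and let $k\downarrow K$.
\end{proof}

Now let $L=\partial_x^2+x^{2r}a\,\partial_t^2$, where $a=a(x,t)$ is any function with $a\ge c$ on the support of $v$, and $0<c\le1$. Let $(D,\omega)$ be either $(\partial_x,1)$ or $(\partial_t,x^{2r})$. The estimate we shall use is that, for $v\in C_0^2(\mathbb R^2)$,
\begin{equation}\label{apriori}
|Lv|\le K\omega\ \text{ everywhere}\quad\Longrightarrow\quad\|Dv\|^2\le4c^{-1}K\|v\|.
\end{equation}
Indeed, where $v_{xx}v_{tt}>0$ the two terms of $Lv$ cannot cancel, so
$$0<|v_{xx}|+c\,x^{2r}|v_{tt}|\le K\omega.$$
If $\omega=1$, this gives $|v_{xx}|\le K$. If $\omega=x^{2r}$, it gives first $x^{2r}\ne0$ and then $|v_{tt}|\le K/c$. In either case Proposition \ref{landau} applies.

\section{The general scheme}

Let $u$ be a smooth solution of \eqref{general} near $p=(x_0,t_0)$. Choose an analytic $F$ with $F_{xx}=f$ near $p$. Then $u-F$ solves an equation of the same form with right hand side zero, the term $aF_{tt}$ being included in $b$. So we may assume $f=0$.

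From now on $a$ and $b$ denote the functions of $(x,t)$ obtained by substituting $u$. Put
$$w=(w_1,\dots,w_9)=(1,x,t,u,u_x,u_t,u_{xx},u_{xt},u_{tt}),$$
and let $\mathcal G$ be the list of the eight first derivatives of $a$, $b$, $x^{2r}a$ and $x^{2r}b$. By the chain rule, each $g\in\mathcal G$ is an analytic function of $w$. Hence there are $\eta,M>0$ such that, near $p$,
\begin{equation}\label{series}
g=\sum_\gamma c_{g,\gamma}\,(w-w(p))^\gamma,\qquad
\sum_{g\in\mathcal G}\sum_\gamma|c_{g,\gamma}|(2\eta)^{|\gamma|}\le M.
\end{equation}

We work on the squares
$$Q_s=\{|x-x_0|\le2R-s,\ |t-t_0|\le2R-s\},\qquad0\le s\le R.$$
Fix $R\in(0,1]$ so small that, on a neighborhood of $Q_0$, the equation and \eqref{series} hold, $a\ge c$ for some $c\in(0,1]$, and
\begin{equation}\label{osc}
|w_j-w_j(p)|\le\eta\qquad(1\le j\le9).
\end{equation}
If $x_0\ne0$, we also require $2R<|x_0|$. Then, whether or not $x_0=0$,
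\begin{equation}\label{sides}
x^{2r}\text{ has a positive lower bound for }R\le|x-x_0|\le2R.
\end{equation}

For $g$ smooth near $Q_0$, write $|\nabla^ng|=\max_{|\alpha|=n}|\partial^\alpha g|$ and
$$[g]_n=\sup_{0<s\le R}\ \frac{s^n}{n!}\,\sup_{Q_s}|\nabla^ng|.$$
Define the finite numbers
$$m_n=\max_j\,[w_j]_n,\qquad e_n=\sum_{g\in\mathcal G}[g]_n,\qquad q_n=\sum_{k=0}^ne_km_{n-k}.$$
Since $m_0\ge1$, we have $e_n\le q_n$. Our aim is to show that $m_n$ grows at most geometrically.

Let $n\ge1$. A derivative of $u$ of order $n+2$ either contains $\partial_x$ or equals $\partial_t^{n+2}u$. It can therefore be written as $Dv$, with $v=\partial^\alpha u$ and $|\alpha|=n+1$, in one of two ways:
\begin{itemize}
\item[(i)] $D=\partial_x$. We then put $\omega=1$, $A=x^{2r}a$, $B=x^{2r}b$.
\item[(ii)] $D=\partial_t$ and $\partial^\alpha=\partial_t^{n+1}$. We then put $\omega=x^{2r}$, $A=a$, $B=b$.
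\end{itemize}
In both cases the equation reads $u_{xx}+\omega(Au_{tt}+B)=0$, and {\em $\partial^\alpha$ commutes with $\omega$}. Consequently
$$Lv=-\omega\bigl([\partial^\alpha,A]u_{tt}+\partial^\alpha B\bigr).$$

The first derivatives of $A$ and $B$ belong to $\mathcal G$. So on $Q_\sigma$, for $0<\sigma\le R$, we have $|\partial^\alpha B|\le n!\,\sigma^{-n}e_n$, and Leibniz's rule gives
\begin{align*}
|[\partial^\alpha,A]u_{tt}|
&\le\sum_{k=0}^n\binom{n+1}{k+1}|\nabla^{k+1}A|\,|\nabla^{n-k}u_{tt}|\\
&\le\sum_{k=0}^n\binom{n+1}{k+1}\frac{k!\,e_k}{\sigma^k}\,\frac{(n-k)!\,m_{n-k}}{\sigma^{n-k}}
\le\frac{(n+1)!}{\sigma^n}\,q_n.
\end{align*}
Altogether,
\begin{equation}\label{Lv}
|Lv|\le2\omega\,(n+1)!\,\sigma^{-n}q_n\qquad\text{on }Q_\sigma.
\end{equation}

\section{The localizing functions}

\begin{proposition}
There is a constant $C$ such that, for all $n\ge1$,
\begin{equation}\label{recursion}
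m_n^2\le C\,m_{n-1}\,(m_{n-1}+m_n+q_n).
\end{equation}
\end{proposition}

\begin{proof}
For $j\le6$, each first derivative of $w_j$ is zero or a component of $w$. Hence $[w_j]_n\le(R/n)m_{n-1}\le m_{n-1}$. For the other three components we must bound the derivatives $Dv$ just described. Below, $C$ denotes constants independent of $n$, $\alpha$ and $s$.

Given $0<s\le R$, put
$$\delta=\frac{s}{n+1},\qquad\sigma=s-\delta=n\delta,\qquad\Lambda=\frac{n!}{\sigma^n}.$$
The definitions of $m_{n-1}$ and $m_n$, together with \eqref{Lv} and $n+1\le\delta^{-1}$, give on $Q_\sigma$
\begin{equation}\label{three}
|v|\le\Lambda\delta\,m_{n-1},\qquad|\nabla v|\le\Lambda m_n,\qquad|Lv|\le2\omega\Lambda\delta^{-1}q_n.
\end{equation}

Fix once and for all a smooth $\theta:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set
$$\varphi(x,t)=\theta\Bigl(\frac{|x-x_0|-2R+s}{\delta}\Bigr)\,\theta\Bigl(\frac{|t-t_0|-2R+s}{\delta}\Bigr).$$
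This function is smooth, equals $1$ on $Q_s$, is supported in $Q_\sigma$, and satisfies $|\nabla^k\varphi|\le C\delta^{-k}$ for $k\le2$. We have
$$L(\varphi v)=\varphi Lv+(2\varphi_xv_x+\varphi_{xx}v)+x^{2r}a\,(2\varphi_tv_t+\varphi_{tt}v).$$
The middle term is supported where $R\le|x-x_0|\le2R$, and there $1\le C\omega$ by \eqref{sides}. In the last term, $x^{2r}a\le C\omega$. Thus \eqref{three} yields
$$|L(\varphi v)|\le C\omega\Lambda\delta^{-1}(m_{n-1}+m_n+q_n),\qquad\|\varphi v\|\le\Lambda\delta\,m_{n-1}.$$

Apply \eqref{apriori} to $\varphi v$. The powers of $\delta$ cancel, leaving
$$\sup_{Q_s}|Dv|^2\le C\Lambda^2m_{n-1}(m_{n-1}+m_n+q_n).$$
Finally, $\Lambda=(1+1/n)^n\,n!\,s^{-n}\le3\,n!\,s^{-n}$. Multiply by $(s^n/n!)^2$ and take the supremum over $s$ and over the derivatives $Dv$.
\end{proof}

\section{Summing the inequalities (\ref{recursion})}

Fix $N\ge1$. For $0<z\le1$ put
$$S(z)=\sum_{n=1}^Nm_nz^n,\qquad|||g|||=\sum_{n=0}^N[g]_nz^n.$$
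Leibniz's rule gives $[g_1g_2]_n\le\sum_{k=0}^n[g_1]_k[g_2]_{n-k}$. Hence
$$|||g_1g_2|||\le|||g_1|||\;|||g_2|||,\qquad|||1|||=1.$$

Suppose that $S(z)\le\eta$. Then $|||w_j-w_j(p)|||\le2\eta$ for all $j$, by \eqref{osc}. The series in \eqref{series} may be differentiated term by term on $Q_0$, since $|w_j-w_j(p)|\le\eta<2\eta$ there. Therefore
$$\sum_{n=0}^Ne_nz^n=\sum_{g\in\mathcal G}|||g|||\le M,\qquad\text{and so}\qquad\sum_{n=0}^Nq_nz^n\le M(m_0+\eta).$$
By \eqref{recursion} and the Cauchy--Schwarz inequality,
\begin{align*}
S(z)^2&\le C\Bigl(\sum_{n=1}^Nm_{n-1}z^n\Bigr)\Bigl(\sum_{n=1}^N(m_{n-1}+m_n+q_n)z^n\Bigr)\\
&\le Cz\,(2+M)(m_0+\eta)^2.
\end{align*}
We have shown that, with $C_1$ independent of $N$ and $z$,
$$S(z)\le\eta\quad\Longrightarrow\quad S(z)^2\le C_1z.$$

Choose $z_0\in(0,1]$, independent of $N$, with $C_1z_0<\eta^2$. The polynomial $S$ vanishes at $0$ and cannot take the value $\eta$ on $(0,z_0]$. So $S(z_0)<\eta$, and in particular $m_N\le\eta z_0^{-N}$. Since $u$ is a component of $w$, it follows that
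$$\sup_{Q_R}|\nabla^Nu|\le\eta\,(Rz_0)^{-N}N!\qquad\text{for every }N\ge1.$$
By Taylor's theorem, $u$ is real analytic near $p$. This proves Theorem \ref{thm:general}, and with it Theorem \ref{main}. \qed

\end{document}
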